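\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title{Suslin trees of maximal entangledness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every positive $n < \omega$, we prove the consistency of the existence of an $n$-entangled Suslin tree together with the nonexistence of any $(n+1)$-entangled Suslin tree. In particular, there can be a Suslin tree but no free Suslin tree. It is also consistent that $n$-entangled Suslin trees exist for all $n$ while no Suslin tree is entangled. Each of these situations is compatible with the existence of a weakly entangled Suslin line.
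\end{abstract}

\maketitle

The subject of this article is the relationship between different degrees of entangledness in Suslin trees. Entangled sets of reals were defined by Abraham and Shelah \cite{AS81}, and Krueger \cite{K20} adapted their definition to trees. Consider pairwise disjoint sequences $\langle (a_{\xi,0},\ldots,a_{\xi,n-1}) : \xi < \omega_1 \rangle$ of injective $n$-tuples from a normal Suslin tree $T$, in which the heights of the common predecessors of two entries of the same tuple are bounded in $\omega_1$. The tree is \emph{$n$-entangled} if for each such sequence and each $g : n \to 2$, some $\xi < \eta$ satisfy $\{ i < n : a_{\xi,i} <_T a_{\eta,i} \} = g^{-1}(1)$. It is \emph{entangled} if this holds for every $n$. By \cite[Theorem 5.4]{K20}, $T$ is $n$-entangled iff it is \emph{$n$-free}, which means that the product of the cones above any $n$ distinct nodes of one level is Suslin. So the entangled trees are exactly the free ones.

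For an individual tree, these properties are known to form a strict hierarchy. Scharfenberger-Fabian \cite{SF} obtained an $n$-free tree which is not $(n+1)$-free from a strongly homogeneous Suslin tree. Krueger \cite[Theorem 4.4]{K20} forced an $n$-entangled tree whose derived trees of dimension $n+1$ are special, and later showed that any free tree can be turned into such a tree by c.c.c.\ forcing \cite[Theorem 4.3]{K22}. Related constructions appear in \cite{KS} and \cite{BRY}. These results do not exclude the presence of some other tree which is $(n+1)$-entangled, or even entangled. The question whether the existence of a Suslin tree implies the existence of a free one goes back to Shelah and Zapletal \cite{SZ}. For sets of reals, the corresponding problem was recently solved by Cruz Chapital \cite{cruz}, who showed that there can be an $n$-entangled set but no $(n+1)$-entangled set.

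We will prove that if $R$ is any $(n+1)$-free Suslin tree, then in some c.c.c.\ extension $R$ is $n$-free and \emph{no product of $n+1$ Aronszajn trees is Suslin} (Theorem \ref{main}). In that extension there is an $n$-entangled Suslin tree and there is no $(n+1)$-entangled Suslin tree. The case $n = 1$ gives a negative answer to the question of Shelah and Zapletal. The assumption on $R$ is optimal, in that it cannot be weakened to $n$-freeness (Proposition \ref{sharp}).

When $R$ is free we can describe all Suslin trees of the extension: up to club isomorphism, they are locally the derived trees of $R$ which we chose to preserve (Theorem \ref{classify}). Abraham and Shelah \cite{AS85} obtained such a description, together with \textsf{CH}, in a model where all derived trees of $R$ are preserved. Our version yields a model with $n$-entangled trees for all $n$ but no entangled tree. Thus the degrees of entangledness attained by Suslin trees can form any initial segment of $1, 2, \ldots, \omega$. Finally, we show that all of these models can contain a weakly entangled Suslin line. This strengthens \cite[Theorem 3.13]{K20}, where such a line was first forced.

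As in \cite{AS85} and \cite{K22}, we specialize every Aronszajn tree which can be specialized without harming a given family of Suslin trees. The difficulty is that the quotients of those trees also survive, and a quotient may be free. Indeed, every coherent Suslin tree has a free quotient \cite{larson}. In \cite{AS85} the quotients are controlled by the Suslinness of derived trees of higher dimension, which is exactly what we have to destroy. We isolate a weaker property of products, called centeredness, which still controls quotients and which survives when the product is specialized with finite conditions.

\section{Background}

An \emph{$\omega_1$-tree} has height $\omega_1$ and countable levels. We require of all trees that distinct nodes of the same limit height have distinct sets of predecessors. We write $\h(x)$ for the height of a node $x$, $x \res \alpha$ for its predecessor of height $\alpha \le \h(x)$, $T_\alpha$ for level $\alpha$ of $T$, and $T \res C$ for the set of nodes with height in $C$. The word ``above'' is used in the non-strict sense. The \emph{cone} $T_x$ consists of the nodes comparable with $x$.

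An $\omega_1$-tree is \emph{normal} if each node has extensions on all higher levels and has two incomparable extensions. It is \emph{Aronszajn} if its chains are countable, \emph{Suslin} if its chains and antichains are countable, and \emph{special} if it is a countable union of antichains. A normal $\omega_1$-tree whose antichains are countable is Suslin. We force with a normal Suslin tree by reversing its order.

The product $S \otimes T$ is the set of pairs $(s,t)$ with $\h(s) = \h(t)$, ordered coordinatewise, and longer products are defined likewise. A \emph{tuple of $R$} will mean a nonempty finite sequence $\vec a = (a_0,\ldots,a_{n-1})$ of distinct nodes from one level of $R$. It gives rise to the \emph{derived tree} $R_{\vec a} := R_{a_0} \otimes \cdots \otimes R_{a_{n-1}}$ of \emph{dimension} $n$. A tree is \emph{$n$-free} if it is a normal Suslin tree and its derived trees of dimension $n$ are Suslin. In that case the derived trees of smaller dimension are Suslin too. It is \emph{free} if it is $n$-free for all $n$. Jensen constructed a free tree from $\diamondsuit$ (see \cite{DJ}). In view of \cite[Theorem 5.4]{K20}, we work with freeness rather than entangledness in all proofs about trees.

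The three lemmas of this section are standard.

\begin{lemma}\label{cone}
Every uncountable downwards closed subset of a Suslin tree includes an uncountable cone. Conversely, a normal $\omega_1$-tree with this property is Suslin.
\end{lemma}

\begin{proof}
Let $U$ be such a subset of a Suslin tree $S$. The minimal nodes of $S \setminus U$ form an antichain, so their heights are less than some $\gamma < \omega_1$. If $s \in S_\gamma$ is below uncountably many members of $U$, then $S_s \subseteq U$. For the converse, note that in a normal tree the downward closure of an antichain includes no cone.
\end{proof}

For subsets $F$ and $F'$ of a tree, $F \perp F'$ means that no node of $F$ is comparable with a node of $F'$. We call such sets \emph{orthogonal}.

\begin{lemma}\label{bmr}
Let $T$ be an Aronszajn tree, and let $\langle F_\xi : \xi \in I \rangle$ be an uncountable sequence of pairwise disjoint finite subsets of $T$.
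\begin{enumerate}
\item For some infinite $J \subseteq I$, the sets $F_\xi$ for $\xi \in J$ are pairwise orthogonal.
\item Given uncountable sets $I_0,\ldots,I_{m-1} \subseteq I$, there are distinct $\eta_j \in I_j$ such that the sets $F_{\eta_j}$ for $j < m$ are pairwise orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{BMR}, each uncountable subsequence has two orthogonal terms. So (1) follows from the relation $\omega_1 \to (\omega_1,\omega)^2$. For (2), choose distinct indices $\eta_j^\alpha \in I_j$ for $j < m$ and $\alpha < \omega_1$. By (1), there are distinct $\alpha_0,\ldots,\alpha_{m-1}$ for which the sets $\bigcup_{i<m} F_{\eta_i^{\alpha_j}}$ are pairwise orthogonal. Let $\eta_j := \eta_j^{\alpha_j}$.
\end{proof}

For an Aronszajn tree $T$, let $\s(T)$ be the poset of finite partial functions from $T$ to $\omega$ which are injective on chains, ordered by reverse inclusion. It is c.c.c.\ and makes $T$ special \cite{BMR}. A sequence $\langle q_\xi : \xi \in I \rangle$ in $\s(T)$, where $I \subseteq \omega_1$, is \emph{uniform} if the $q_\xi$ all extend a condition $q^*$ such that the \emph{tails} $F_\xi := \dom(q_\xi) \setminus \dom(q^*)$ have the same size, and for $\xi < \eta$ each node of $F_\xi$ has smaller height than each node of $F_\eta$. By the $\Delta$-system lemma, every $\omega_1$-sequence of conditions has an uncountable uniform subsequence. The union of finitely many terms of a uniform sequence is a condition provided that their tails are pairwise orthogonal.

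A \emph{club map} from $S$ to $T$ is a height preserving and order preserving function $\pi : S \res C \to T$, where $C \subseteq \omega_1$ is a club. Note that $\pi(x \res \alpha) = \pi(x) \res \alpha$ for $\alpha \in C$ with $\alpha \le \h(x)$. An injective club map is an order isomorphism onto its range, and is called a \emph{club embedding}. The next fact is due to Lindstr\"om (see \cite[Proposition 3.1]{K22}).

\begin{lemma}\label{branch}
Let $S$ be a normal Suslin tree and $T$ an $\omega_1$-tree. If $s \in S$ forces that $T$ has a cofinal branch, then there is a club map from $S_s$ to $T$.
\end{lemma}

\begin{proof}
Let $\dot b$ name the branch. For each $\alpha$, the nodes of $S_s$ which decide the member of $\dot b$ of height $\alpha$ form a dense open set, and this set includes some level $f(\alpha)$ of $S_s$. Let $C$ be the club of limit ordinals greater than $\h(s)$ which are closed under $f$. A node $x \in S_s$ of height $\delta \in C$ decides all members of $\dot b$ of height less than $\delta$. By our convention on limit levels, it therefore decides the member of height $\delta$. Let $\pi(x)$ be that member.
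\end{proof}

\section{Centered Pairs of Trees}

If $S \otimes B$ is Suslin, then its uncountable downwards closed subsets include cones. This is lost when $S \otimes B$ is specialized, but we will see that the following consequence of it can be kept.

\begin{definition}
Let $S$ and $B$ be $\omega_1$-trees, and let $U \subseteq S \otimes B$ be downwards closed.
\begin{enumerate}
\item A \emph{block above $s \in S$} is a nonempty finite set of nodes above $s$ which all have the same height.
\item $U$ \emph{links} a block $X$ if $X \times \{ t \} \subseteq U$ for some $t \in B$.
\item $U$ is \emph{centered above $s$} if it links every block above $s$.
\end{enumerate}
We say that $S$ is \emph{centered over $B$} if every uncountable downwards closed subset of $S \otimes B$ is centered above some node of $S$.
\end{definition}

Observe that a set which is centered above $s$ is centered above each extension of $s$.

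\begin{lemma}\label{base}
Let $S$ be a normal $\omega_1$-tree and $B$ an $\omega_1$-tree. If $S \otimes B$ is Suslin, then $S$ is centered over $B$. Moreover, $S$ is Suslin iff it is centered over the tree $(\omega_1,<)$.
\end{lemma}

\begin{proof}
If $U$ includes an uncountable cone $(S \otimes B)_{(s,t)}$, then $t$ has extensions on all higher levels, so $U$ is centered above $s$. Both statements now follow from Lemma \ref{cone}, once $S \otimes \omega_1$ is identified with $S$.
\end{proof}

The next proposition is the main point of the article. For $B = \omega_1$ it is contained in \cite[Section 3]{K22}. It does not require the tree $B$ to remain Suslin, or even non-special.

\begin{proposition}\label{successor}
Suppose that $S$ is a normal Suslin tree which is centered over $B$. Let $T$ be an Aronszajn tree such that $S$ forces that $T$ is Aronszajn. Then $\s(T)$ forces that $S$ is centered over $B$.
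\end{proposition}

\begin{proof}
Assume that $q$ forces that $\dot U$ is an uncountable downwards closed subset of $S \otimes B$ which is not centered above any node. For each $\xi < \omega_1$, choose $q_\xi \le q$, a pair $(s_\xi,t_\xi)$ of height $\xi$, and a block $X_\xi$ above $s_\xi$ such that
$$
q_\xi \Vdash \text{``$(s_\xi,t_\xi) \in \dot U$ and $\dot U$ does not link $X_\xi$.''}
$$
Fix an uncountable set $I$ such that $\langle q_\xi : \xi \in I \rangle$ is uniform, with tails $F_\xi$ of size $l$. For $s \in S$ and $t \in B$, possibly of different heights, define
$$
I(s,t) := \{ \eta \in I : s \le s_\eta \text{ and } t \le t_\eta \}.
$$
The set $U^*$ of pairs $(s,t) \in S \otimes B$ with $I(s,t)$ uncountable is downwards closed and meets every level. Hence it is centered above some node $s^*$. Since $U^*$ links $\{ s^* \}$, the set $J := \{ \xi \in I : s^* \le s_\xi \}$ is uncountable.

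For $s \ge s^*$, let
$$
N(s) := \{ t \in B : \h(t) \ge \h(s) \text{ and } I(s,t) \text{ is uncountable} \}.
$$
These sets have the finite intersection property. Indeed, finitely many nodes above $s^*$ can be extended to a common level, and any $t$ witnessing that $U^*$ links the resulting block belongs to all of the corresponding sets. Fix an ultrafilter $\mathcal D$ on $B$ containing each $N(s)$. For $\xi \in J$ and $x \in X_\xi$, let
$$
Z(\xi,x) := \{ t \in B : \{ \eta \in I(x,t) : F_\eta \perp F_\xi \} \text{ is countable} \}.
$$

We claim that there is $\xi \in J$ such that $Z(\xi,x) \notin \mathcal D$ for all $x \in X_\xi$. If not, choose for each $\xi \in J$ a node $x_\xi \in X_\xi$ with $Z(\xi,x_\xi) \in \mathcal D$. As $S$ is c.c.c., some generic branch $b$ of $S$ contains $x_\xi$ for uncountably many $\xi \in J$. The tree $T$ is Aronszajn in $V[b]$. Applying Lemma \ref{bmr}(1) there, we obtain distinct $\xi_0,\ldots,\xi_l \in J$ such that the tails $F_{\xi_i}$ are pairwise orthogonal and the nodes $x_{\xi_i}$ form a chain. Let $x$ be the largest node of this chain.

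Returning to $V$, pick $t \in N(x) \cap \bigcap_{i \le l} Z(\xi_i,x_{\xi_i})$. The set $I(x,t)$ is uncountable and is included in each $I(x_{\xi_i},t)$. So it has a member $\eta$, greater than $\xi_0,\ldots,\xi_l$, such that $F_\eta \perp F_{\xi_i}$ fails for every $i \le l$. Thus for each $i \le l$, some node of $F_\eta$ is above a node of $F_{\xi_i}$. Since $|F_\eta| = l$, one node of $F_\eta$ serves for two different values of $i$. The two corresponding tails are then not orthogonal, and this contradiction proves the claim.

Fix $\xi$ as in the claim, and let $\alpha$ be the height of the nodes in $X_\xi$. Pick $t$ which belongs to $N(x) \setminus Z(\xi,x)$ for all $x \in X_\xi$. Then $\h(t) \ge \alpha$, and for each $x \in X_\xi$ the set
$$
I_x := \{ \eta \in I(x,t) \setminus \{ \xi \} : F_\eta \perp F_\xi \}
$$
is uncountable. By Lemma \ref{bmr}(2), choose $\eta_x \in I_x$ for $x \in X_\xi$ with pairwise orthogonal tails. The union of $q_\xi$ and the conditions $q_{\eta_x}$ is a condition. It forces that $(x,t \res \alpha) \in \dot U$ for all $x \in X_\xi$, contrary to the choice of $q_\xi$.
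\end{proof}

Limit stages are handled by the usual $\Delta$-system argument, which we state in a form that will also apply in Section 5. Let $Z$ be a set with a function $h : Z \to \omega_1$. A family $\K$ of nonempty finite subsets of $Z$ is \emph{unavoidable} if every $Y \subseteq Z$ on which $h$ is unbounded has a subset in $\K$.

\begin{lemma}\label{limit}
Let $\langle \p_\beta : \beta \le \lambda \rangle$ be a finite support iteration of c.c.c.\ forcings, where $\lambda$ is a limit ordinal. If $\p_\beta$ forces that $\K$ is unavoidable for each $\beta < \lambda$, then so does $\p_\lambda$.
\end{lemma}

\begin{proof}
Suppose that $p$ forces that $h$ is unbounded on $\dot Y \subseteq Z$. For $\xi < \omega_1$, choose $p_\xi \le p$ and $z_\xi$ such that $h(z_\xi) \ge \xi$ and $p_\xi \Vdash z_\xi \in \dot Y$. There are $\beta < \lambda$ and an uncountable set $I$ such that the supports of the $p_\xi$ for $\xi \in I$ are pairwise disjoint outside $\beta$. Since $\p_\beta$ is c.c.c., there is a generic filter $G$ on it for which $I' := \{ \xi \in I : p_\xi \res \beta \in G \}$ is uncountable. In $V[G]$, find a finite set $e \subseteq I'$ with $\{ z_\xi : \xi \in e \} \in \K$. The conditions $p_\xi \res \beta$ for $\xi \in e$ have a common extension, and therefore so do the conditions $p_\xi$. This extension forces that $\dot Y$ has a subset in $\K$.
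\end{proof}

\begin{lemma}\label{finite}
For $\omega_1$-trees $S$ and $B$, there are $Z$, $h$, and $\K$ such that in any forcing extension preserving $\omega_1$, $S$ is centered over $B$ iff $\K$ is unavoidable.
\end{lemma}

\begin{proof}
Let $Z$ consist of the triples $(s,t,X)$ such that $(s,t) \in S \otimes B$ and $X$ is a block above $s$, and let $h(s,t,X) := \h(s)$. For $Y \subseteq Z$, let $U(Y)$ be the downward closure of the set of pairs $(s,t)$ occurring in members of $Y$. Let $\K$ consist of the finite sets $K \subseteq Z$ such that $U(K)$ links the block of some member of $K$.

Suppose that $S$ is centered over $B$ and $h$ is unbounded on $Y$. Then $U(Y)$ is centered above some $s^*$. As it links $\{ s^* \}$, there is $(s,t,X) \in Y$ with $s^* \le s$. So $U(Y)$ links $X$, and finitely many members of $Y$ suffice to witness this. Conversely, suppose that $U$ is uncountable, downwards closed, and not centered above any node. Let $Y$ be the set of $(s,t,X) \in Z$ such that $(s,t) \in U$ and $U$ does not link $X$. Then $h$ is unbounded on $Y$, and no subset of $Y$ is in $\K$.
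\end{proof}

\begin{thm}\label{iteration}
Let $\mathcal S$ be a set of normal Suslin trees. There is a finite support iteration $\p$, each iterand of which is either trivial or of the form $\s(T)$ for an Aronszajn tree $T$, such that the following hold in $V^\p$.
\begin{enumerate}
\item Each $S \in \mathcal S$ is Suslin, and is centered over every $\omega_1$-tree over which it is centered in $V$.
\item For every non-special Aronszajn tree $T$, there is a club map from a cone of a member of $\mathcal S$ to $T$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\kappa := (2^{\omega_1})^+$, so that $\kappa^{\omega_1} = \kappa$. We iterate for $\kappa$ steps, with the usual bookkeeping to ensure that each tree on $\omega_1$ in the final model belongs to some $V^{\p_\beta}$ and is considered at stage $\beta$. Suppose that $T$ is considered at stage $\beta$. If in $V^{\p_\beta}$ the tree $T$ is Aronszajn and each $S \in \mathcal S$ forces that it is Aronszajn, then we force with $\s(T)$. Otherwise we force trivially.

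Statement (1) holds in each $V^{\p_\beta}$ by induction on $\beta \le \kappa$. By Lemma \ref{base}, Suslinness is an instance of centeredness. So the successor step is Proposition \ref{successor}, and the limit step follows from Lemmas \ref{limit} and \ref{finite}. For (2), consider the stage $\beta$ at which a copy of $T$ is considered. This copy is Aronszajn in $V^{\p_\beta}$ and we did not specialize it. Hence in $V^{\p_\beta}$, some node of some $S \in \mathcal S$ forces that it has a cofinal branch. Lemma \ref{branch} provides a club map in $V^{\p_\beta}$, and this is still a club map in $V^\p$.
\end{proof}

\section{Entangledness in Trees}

We now use centeredness to bound the dimension of the quotients of a derived tree. Let $R$ be a normal Suslin tree. Call a tuple $\vec a$ of $R$ \emph{good} if $R_{\vec u}$ is centered over $R_c$ whenever $\vec u \ge \vec a$ and $c$ is a node of the same height as $\vec u$ which is not an entry of $\vec u$.

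\begin{lemma}\label{entries}
Let $\vec a$ be good, and let $\pi$ be a club map from $R_{\vec a}$ to $R$. Then for each $\vec u \ge \vec a$ in $\dom(\pi)$, the node $\pi(\vec u)$ is an entry of $\vec u$.
\end{lemma}

\begin{proof}
Suppose that $c := \pi(\vec u)$ is not an entry of $\vec u$. The downward closure of $\{ (\vec x,\pi(\vec x)) : \vec u \le \vec x \in \dom(\pi) \}$ in $R_{\vec u} \otimes R_c$ is centered above some $\vec w \ge \vec u$. So any two nodes of $\dom(\pi)$ which are above $\vec w$ and have the same height have the same image. These images form an uncountable chain in $R$, which is impossible.
\end{proof}

For a tuple $\vec a$ of length $m$ and $i < m$, let $e_i$ be the club map from $R_{\vec a}$ to $R$ given by $e_i(\vec x) := x_i$. Let $\Phi \cup \{ \sigma \}$ be a finite set of club maps from $R_{\vec a}$ to arbitrary trees, and let $\vec w \ge \vec a$. Two nodes \emph{agree on $\Phi$} if each member of $\Phi$ takes the same value on them. We say that $\Phi$ \emph{determines $\sigma$ above $\vec w$} if for club many $\alpha$, any two nodes of height $\alpha$ above $\vec w$ which agree on $\Phi$ also agree on $\sigma$. This relation persists when $\vec w$ is extended or $\Phi$ is enlarged. It is also transitive: if $\Phi$ determines each member of $\Psi$ and $\Psi$ determines $\sigma$, then $\Phi$ determines $\sigma$.

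The following is an analogue of the Steinitz exchange lemma.

\begin{lemma}\label{exchange}
Let $\vec a$ be good and $\vec w \ge \vec a$. Assume that $\Phi \cup \{ e_i \}$ determines $\sigma$ above $\vec w$, but that $\Phi$ does not determine $\sigma$ above any $\vec w' \ge \vec w$. Then $\Phi \cup \{ \sigma \}$ determines $e_i$ above $\vec w$.
\end{lemma}

\begin{proof}
Let $C$ be a club on whose levels all of the maps are defined, and which witnesses the first assumption. Suppose that the conclusion fails. Then for stationarily many limit ordinals $\delta \in C$ there are $\vec u_\delta, \vec v_\delta > \vec w$ of height $\delta$ which agree on $\Phi \cup \{ \sigma \}$ and satisfy $u_{\delta,i} \ne v_{\delta,i}$. The nodes $u_{\delta,i}$ and $v_{\delta,i}$ have distinct predecessors on some level below $\delta$. By pressing down, we find a tuple $\vec u \ge \vec w$, a node $c \ne u_i$ of the same height as $\vec u$, and an uncountable set $W$ of these ordinals such that $\vec u < \vec u_\delta$ and $c < v_{\delta,i}$ for all $\delta \in W$. Since $c \ge w_i$, the node $c$ is not an entry of $\vec u$.

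Let $U$ be the downward closure of $\{ (\vec u_\delta,v_{\delta,i}) : \delta \in W \}$ in $R_{\vec u} \otimes R_c$. As $\vec a$ is good, $U$ is centered above some $\vec w' \ge \vec u$. By the second assumption, there are $\vec x^{\,0}, \vec x^{\,1} \ge \vec w'$ of some height $\alpha \in C$ which agree on $\Phi$ but not on $\sigma$. Since $U$ links $\{ \vec x^{\,0}, \vec x^{\,1} \}$, there are $t \in R_\alpha$ and $\delta_0, \delta_1 \in W$ with $\vec x^{\,j} \le \vec u_{\delta_j}$ and $t \le v_{\delta_j,i}$ for $j < 2$.

Put $\vec y^{\,j} := \vec v_{\delta_j} \res \alpha$. Club maps commute with restriction, so $\vec y^{\,j}$ agrees with $\vec x^{\,j}$ on $\Phi \cup \{ \sigma \}$. Also $\vec y^{\,j} \ge \vec w$ and $e_i(\vec y^{\,j}) = t$. Therefore $\vec y^{\,0}$ and $\vec y^{\,1}$ agree on $\Phi \cup \{ e_i \}$ but not on $\sigma$. This contradicts the choice of $C$.
\end{proof}

\begin{proposition}\label{dimension}
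Let $\vec a$ be a good tuple of length $m \le n$, and let $T^0,\ldots,T^n$ be Aronszajn trees. If there is a club map from $R_{\vec a}$ to $P := T^0 \otimes \cdots \otimes T^n$, then $P$ is not Suslin.
\end{proposition}

\begin{proof}
Let $\pi = (\pi_0,\ldots,\pi_n)$ be such a map, defined on $R_{\vec a} \res C$, and assume that $P$ is Suslin. Write $\Pi_k := \{ \pi_j : j < k \}$, and for $D \subseteq m$ write $E_D := \{ e_i : i \in D \}$.

We first show that for $k \le n$, $\Pi_k$ does not determine $\pi_k$ above any $\vec w \ge \vec a$. By Lemma \ref{cone}, the downward closure of $\pi[R_{\vec w} \res C]$ includes an uncountable cone $P_{\vec z}$. So for all large $\alpha \in C$, each node of $P_{\vec z}$ of height $\alpha$ is the image of a node above $\vec w$. Every entry of $\vec z$ has extensions on all higher levels. Moreover, $z_k$ has at least two extensions on all sufficiently high levels, since otherwise its unique extensions on unboundedly many levels would form an uncountable chain in $T^k$. Thus for all large $\alpha \in C$, there are two nodes of height $\alpha$ above $\vec w$ whose images differ exactly in coordinate $k$, as required.

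There are only finitely many pairs $(\Phi,\sigma)$ with $\Phi \cup \{ \sigma \} \subseteq \Pi_{n+1} \cup E_m$. Choose $\vec w \ge \vec a$ so as to maximize the number of such pairs for which $\Phi$ determines $\sigma$ above $\vec w$. For these pairs, determination above any extension of $\vec w$ is equivalent to determination above $\vec w$, and we omit the mention of $\vec w$.

We construct sets $m = D_0 \supsetneq D_1 \supsetneq \cdots \supsetneq D_{n+1}$ such that $\Pi_k \cup E_{D_k}$ determines every member of $E_m$. Since $m \le n$, this will be a contradiction. Suppose that $k \le n$ and $D_k$ is given. As $E_m$ determines $\pi_k$, so does $\Pi_k \cup E_{D_k}$. Let $D \subseteq D_k$ be minimal such that $\Pi_k \cup E_D$ determines $\pi_k$. We have shown that $D$ is nonempty, so fix $i \in D$. By Lemma \ref{exchange} applied to $\Phi := \Pi_k \cup E_{D \setminus \{ i \}}$ and $\sigma := \pi_k$, the set $\Pi_{k+1} \cup E_{D \setminus \{ i \}}$ determines $e_i$. By transitivity, $D_{k+1} := D_k \setminus \{ i \}$ is as required.
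\end{proof}

\begin{thm}\label{main}
Let $1 \le n < \omega$, and let $R$ be an $(n+1)$-free Suslin tree. Then some c.c.c.\ poset forces the following.
\begin{enumerate}
\item $R$ is $n$-free, and its derived trees of dimension $n+1$ are special.
\item No product of $n+1$ Aronszajn trees is Suslin.
\end{enumerate}
In particular, it forces that $R$ is $n$-entangled and that there is no $(n+1)$-entangled Suslin tree.
\end{thm}

\begin{proof}
Apply Theorem \ref{iteration} to the set of derived trees of $R$ of dimension at most $n$. In $V$, every tuple of length at most $n$ is good by Lemma \ref{base}. So in the extension $R$ is $n$-free and these tuples are still good. Work in the extension. For every non-special Aronszajn tree $T$, there is a club map from $R_{\vec a}$ to $T$ for some tuple $\vec a$ of length at most $n$.

Suppose that $\vec c$ has length $n+1$ and the Aronszajn tree $R_{\vec c}$ is not special. Take such a map $\pi$ into $R_{\vec c}$, and take $\vec u \in \dom(\pi)$ of height greater than the heights of $\vec a$ and $\vec c$. By Lemma \ref{entries}, the $n+1$ distinct entries of $\pi(\vec u)$ are all entries of $\vec u$, which is absurd. This proves (1).

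A Suslin tree is Aronszajn and not special, so (2) follows from Proposition \ref{dimension}. Finally, any derived tree of dimension $n+1$ of a Suslin tree is a product of $n+1$ Aronszajn trees, so by (2) no tree is $(n+1)$-free.
\end{proof}

Starting from a model of $\diamondsuit$ and taking $n = 1$, we obtain the following.

\begin{corollary}
If \textsf{ZFC} is consistent, then it is consistent that a Suslin tree exists but no product of two Suslin trees is Suslin. In particular, the existence of a Suslin tree does not imply the existence of a free Suslin tree.
\end{corollary}

We close the section by showing that $(n+1)$-freeness cannot be replaced with $n$-freeness in Theorem \ref{main}. The construction is a version of those of Larson \cite{larson} and Scharfenberger-Fabian \cite{SF}, with polynomial interpolation taking the place of the matrices of partitions in \cite{SF}. By a \emph{coherent Suslin tree} we mean a downwards closed Suslin tree $S \subseteq {}^{<\omega_1} \omega$ which is closed under finite modifications, and in which any two nodes of the same height differ in only finitely many places. Such a tree exists under $\diamondsuit$ (see \cite{larson}).

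\begin{proposition}\label{sharp}
Assume that there is a coherent Suslin tree, and let $1 \le n < \omega$. Then there is an $n$-free tree $R$ such that every forcing extension in which $R$ is $n$-free contains a free Suslin tree.
\end{proposition}

\begin{proof}
Let $S$ be coherent. For each $1 \le m \le \omega$ we define a tree $R = R(m) \subseteq {}^{<\omega_1} \q$ by recursion on its levels. Identify $\omega$ with the set of rational polynomials of degree less than $m$, so that the values of each $s \in S$ are such polynomials. Let $R_0 := \{ \emptyset \}$. Once the countable set $R_\beta$ is defined, fix an injection $\iota_\beta : R_\beta \to \q$. For $r \in R_\gamma$ and $s \in S_\alpha$ with $\gamma \le \alpha$, let $r * s$ be the function on $\alpha$ which extends $r$ and satisfies
$$
(r * s)(\beta) = s(\beta)\big(\iota_\beta((r * s) \res \beta)\big) \quad \text{for } \gamma \le \beta < \alpha.
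$$
For $\alpha > 0$, let $R_\alpha := \{ r * s : \gamma < \alpha, \ r \in R_\gamma, \ s \in S_\alpha \}$. This defines a normal $\omega_1$-tree.

Let $\vec r$ be a tuple of $R$ of height $\gamma$ and length $k \le m$, and write $\vec r * s$ for the tuple with entries $r_i * s$. We claim that every $\vec t \ge \vec r$ is of the form $\vec r * s$, and we argue by induction on the height $\alpha$ of $\vec t$. The case $\alpha = \gamma$ is trivial. The successor step holds because a polynomial of degree less than $m$ can take prescribed values at $k$ distinct points. Suppose that $\alpha > \gamma$ is a limit ordinal. By the definition of $R_\alpha$ and coherence, there are $\beta$ with $\gamma \le \beta < \alpha$ and a single $s \in S_\alpha$ such that $\vec t = (\vec t \res \beta) * s$. By induction, $\vec t \res \beta = \vec r * s'$ for some $s' \in S_\beta$. Replacing $s \res \beta$ with $s'$ gives a node of $S$ as required.

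The map $s \mapsto \vec r * s$ preserves height and order. So by the claim, $R_{\vec r}$ is Suslin in any model in which $S$ is Suslin. Hence in any such model $R(n)$ is $n$-free and $R(\omega)$ is free. Now let $\vec r$ be a tuple of $R(n)$ of length $n$ and height $1$. Distinct polynomials of degree less than $n$ cannot agree at $n$ points, so $s \mapsto \vec r * s$ embeds the part of $S$ above any given node of $S_1$ into $R(n)_{\vec r}$. Therefore, in any extension in which $R(n)$ is $n$-free, $S$ is Suslin and $R(\omega)$ is free.
\end{proof}

\section{Freeness and the Classification of Suslin Trees}

If the tree $R$ is free to begin with, then we can choose which of its derived trees survive, and we can identify all Suslin trees in the extension.

\begin{definition}
A \emph{pattern} on a normal Suslin tree $R$ is a set $\A$ of tuples of $R$ such that:
\begin{enumerate}
\item every tuple of length $1$ is in $\A$;
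\item if $\vec a \in \A$ and $\vec a \le \vec b$, then $\vec b \in \A$;
\item if $\vec a \in \A$ and each entry of a tuple $\vec b$ is an entry of $\vec a$, then $\vec b \in \A$.
\end{enumerate}
\end{definition}

The next lemma adapts the analysis of free trees in \cite[Lemma 3.2]{AS85}, using centeredness in place of Suslinness.

\begin{lemma}\label{embedding}
Let $\A$ be a pattern on $R$. Assume that $R_{\vec u}$ is centered over $R_{\vec c}$ whenever $\vec u \in \A$ and $\vec c$ is a tuple of the same height which shares no entry with $\vec u$. Let $T$ be an Aronszajn tree. If there is a club map from $R_{\vec a}$ to $T$ for some $\vec a \in \A$, then there is a club embedding of $R_{\vec a}$ into $T$ for some $\vec a \in \A$.
\end{lemma}

\begin{proof}
Choose $\vec a \in \A$ of the least possible length $n$ for which there is a club map $\pi : R_{\vec a} \res C \to T$. We may assume that $\min(C) \ge \h(\vec a)$. It suffices to show that $\pi$ is injective on club many levels. For a tuple $\vec x$ of length $n$ and a nonempty set $D \subseteq n$, let $\vec x^{\,D}$ be the subtuple of $\vec x$ indexed by $D$.

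Suppose that for stationarily many limit ordinals $\delta \in C$ there are distinct $\vec u_\delta$ and $\vec v_\delta$ of height $\delta$ with the same image. By pressing down, we find an uncountable set $W$ of these ordinals, a nonempty set $D \subseteq n$, and $\vec u, \vec v \ge \vec a$ of the same height, such that for all $\delta \in W$ we have $\vec u < \vec u_\delta$, $\vec v < \vec v_\delta$, and
$$
D = \{ i < n : u_i \ne v_i \} = \{ i < n : u_{\delta,i} \ne v_{\delta,i} \}.
$$
The tuple $\vec c := \vec v^{\,D}$ shares no entry with $\vec u$. So the downward closure $U$ of $\{ (\vec u_\delta, \vec v_\delta^{\,D}) : \delta \in W \}$ in $R_{\vec u} \otimes R_{\vec c}$ is centered above some $\vec w \ge \vec u$.

Let $\vec x[\vec t\,]$ be the result of replacing $\vec x^{\,D}$ with $\vec t$ in $\vec x$. If $(\vec x,\vec t\,) \in U$ has height $\alpha \in C$, then $\vec x = \vec u_\delta \res \alpha$ and $\vec x[\vec t\,] = \vec v_\delta \res \alpha$ for some $\delta \in W$. Hence $\pi(\vec x) = \pi(\vec x[\vec t\,])$. Now suppose that $\vec x, \vec y \ge \vec w$ have the same height in $C$ and coincide outside $D$. Take $\vec t$ witnessing that $U$ links $\{ \vec x, \vec y \}$. Then
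$$
\pi(\vec x) = \pi(\vec x[\vec t\,]) = \pi(\vec y[\vec t\,]) = \pi(\vec y).
$$
Thus above $\vec w$, the map $\pi$ does not depend on the coordinates in $D$. If $D = n$, its values there form an uncountable chain in $T$. Otherwise $\pi$ induces a club map to $T$ from the derived tree of $\vec w^{\,n \setminus D}$, a tuple in $\A$ of length less than $n$. Both cases are contradictory.
\end{proof}

\begin{thm}\label{classify}
Let $R$ be a free Suslin tree and $\A$ a pattern on $R$. Then some c.c.c.\ poset forces the following.
\begin{enumerate}
\item $R_{\vec a}$ is Suslin for all $\vec a \in \A$, and $R_{\vec c}$ is special whenever no extension of $\vec c$ is in $\A$.
\item For every non-special Aronszajn tree $T$, there is a club embedding of $R_{\vec a}$ into $T$ for some $\vec a \in \A$.
\item In every normal Suslin tree $T$, there are densely many nodes $x$ such that $T_x \res C \cong R_{\vec a} \res C$ for some $\vec a \in \A$ and some club $C$.
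\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{iteration} to $\{ R_{\vec a} : \vec a \in \A \}$. In the extension these trees are Suslin, and hence so is $R$. The hypothesis of Lemma \ref{embedding} holds in $V$ by Lemma \ref{base}, so it holds in the extension. This gives (2), and it shows that all members of $\A$ are good.

If $R_{\vec c}$ is not special, take a club map $\pi$ from some $R_{\vec a}$ with $\vec a \in \A$ to $R_{\vec c}$. For $\vec u \in \dom(\pi)$ of sufficiently large height, $\pi(\vec u)$ is an extension of $\vec c$ whose entries are entries of $\vec u$, by Lemma \ref{entries}. So $\pi(\vec u) \in \A$, which proves (1).

For (3), let $y \in T$. By (2), there is a club embedding $\pi : R_{\vec a} \res C \to T_y$ with $\vec a \in \A$. By Lemma \ref{cone}, the downward closure of its range includes a cone $T_x$ with $x \ge y$. We may assume that $\h(x) \in C$ and $\h(x) \ge \h(\vec a)$. Then $x = \pi(\vec u)$ for some $\vec u \ge \vec a$, and $\pi$ is an isomorphism between $R_{\vec u}$ and $T_x$ on the levels in $C \setminus \h(x)$.
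\end{proof}

Taking $\A$ to be the set of tuples of length at most $n$ gives a model as in Theorem \ref{main}. For $n = 1$, every normal Suslin tree in this model is locally club isomorphic to $R$ itself. A different pattern settles the remaining case of the hierarchy.

\begin{corollary}\label{finiteonly}
If there is a free Suslin tree, then in some c.c.c.\ extension there is an $n$-entangled Suslin tree for each positive $n < \omega$, but there is no entangled Suslin tree.
\end{corollary}

\begin{proof}
Let $R$ be free, and choose distinct nodes $r_1, r_2, \ldots$ on one level of $R$. Let $\A$ consist of the tuples of length $1$ together with, for each $n$, the tuples of length at most $n$ whose entries are all above $r_n$. Work in the extension given by Theorem \ref{classify}. There $R_{r_n}$ is $n$-free for each $n$.

Let $T$ be any normal Suslin tree, and fix a club embedding $\pi : R_{\vec a} \res C \to T$. By extending $\vec a$, we may assume that its height is at least that of the nodes $r_n$. Then there is $k \ge 1$ such that no tuple of length $k+1$ with all entries above $a_0$ is in $\A$. Choose $\vec u^{\,0},\ldots,\vec u^{\,k} \ge \vec a$ of the same height in $C$ whose first entries $c_0,\ldots,c_k$ are distinct. The tree $R_{\vec c}$ is special. The product $R_{\vec u^{\,0}} \otimes \cdots \otimes R_{\vec u^{\,k}}$ has a strictly increasing projection to $R_{\vec c}$, so it is special as well. Applying $\pi$ to each factor gives a club embedding of this product into the derived tree of $T$ at the tuple $(\pi(\vec u^{\,0}),\ldots,\pi(\vec u^{\,k}))$. That derived tree therefore has an uncountable antichain, and $T$ is not free.
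\end{proof}

\section{Entangledness in Suslin Lines}

We recall the notion of weak entangledness from \cite{K20}. Let $L$ be an uncountable linear order and $2 \le k < \omega$. A pairwise disjoint family $\langle (a_{\xi,0},\ldots,a_{\xi,k-1}) : \xi < \omega_1 \rangle$ of increasing sequences from $L$ is \emph{separated} if some $d_0,\ldots,d_{k-2} \in L$ satisfy $a_{\xi,i} <_L d_i <_L a_{\xi,i+1}$ for all $\xi$ and all $i < k-1$. The order $L$ is \emph{weakly $k$-entangled} if for each separated family and each $g : k \to 2$, there are distinct $\xi$ and $\eta$ with $\{ i < k : a_{\xi,i} <_L a_{\eta,i} \} = g^{-1}(1)$. It is \emph{weakly entangled} if this holds for all $k$.

Throughout this section, $R$ is a normal $\omega_1$-tree with \emph{rational successors}. This means that $R$ has a root and that the immediate successors of each node carry a linear order isomorphic to $\q$. Any free tree yields a free tree of this kind, by passing to the nodes above a fixed node and restricting to a suitable club of levels. Let $L$ be the lexicographical order of $R$. It extends the tree order, and it compares incomparable nodes by comparing their predecessors on the first level where these differ. If $R$ is Suslin, then $L$ is a Suslin line \cite[Lemma 2.3]{K20}.

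For a tuple $\vec c$ of length $k$ and $g : k \to 2$, let $\K(\vec c,g)$ be the set of pairs $\{ \vec u,\vec v \} \subseteq R_{\vec c}$ such that for all $i < k$, the nodes $u_i$ and $v_i$ are incomparable in $R$, and $u_i <_L v_i$ iff $g(i) = 1$. Extending the two members of such a pair gives another such pair. We consider unavoidability of $\K(\vec c,g)$ with respect to the height function, so it means that every uncountable subset of $R_{\vec c}$ includes a pair in $\K(\vec c,g)$. For $k = 2$, essentially this condition was introduced by Mart\'inez-Ranero and Polymeris \cite{MP} under the name of weak bi-entangledness, in order to preserve a $2$-entangled Suslin line while forcing the open graph axiom.

\begin{lemma}\label{lines}
Let $2 \le k < \omega$. If $R$ is $k$-free, then $\K(\vec c,g)$ is unavoidable for all $\vec c$ of length $k$ and all $g : k \to 2$. If all of these families are unavoidable, then $L$ is weakly $k$-entangled.
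\end{lemma}

\begin{proof}
Suppose that $R_{\vec c}$ is Suslin and $Y \subseteq R_{\vec c}$ is uncountable. By Lemma \ref{cone}, the downward closure of $Y$ includes $R_{\vec w}$ for some $\vec w \ge \vec c$. For each $i$, choose distinct immediate successors $u_i$ and $v_i$ of $w_i$ in the order prescribed by $g(i)$. Extending $\vec u$ and $\vec v$ to members of $Y$ gives a pair in $\K(\vec c,g)$.

For the second statement, consider a family $\langle (a_{\xi,0},\ldots,a_{\xi,k-1}) : \xi < \omega_1 \rangle$ separated by $d_0,\ldots,d_{k-2}$, and a function $g : k \to 2$. Fix $\gamma < \omega_1$ greater than the heights of the $d_i$. After thinning out, we may assume that each $a_{\xi,i}$ has height at least $\gamma$, and that $c_i := a_{\xi,i} \res \gamma$ does not depend on $\xi$. All nodes above a given node of height $\gamma$ lie on the same side of each $d_i$ in $L$, so the $c_i$ are distinct. Let $\vec u_\xi \in R_{\vec c}$ be obtained by restricting $a_{\xi,0},\ldots,a_{\xi,k-1}$ to the least of their heights. By pairwise disjointness, the heights of the $\vec u_\xi$ are unbounded. So some pair $\{ \vec u_\xi, \vec u_\eta \}$ is in $\K(\vec c,g)$. The order of incomparable nodes passes to their extensions, so $\xi$ and $\eta$, taken in the appropriate order, are as required.
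\end{proof}

\begin{lemma}\label{linesucc}
If $\K(\vec c,g)$ is unavoidable and $T$ is an Aronszajn tree, then $\s(T)$ forces that $\K(\vec c,g)$ is unavoidable.
\end{lemma}

\begin{proof}
Let $q$ force that $\dot Y \subseteq R_{\vec c}$ is uncountable. Choose $q_\xi \le q$ and $\vec z_\xi$ of height at least $\xi$ with $q_\xi \Vdash \vec z_\xi \in \dot Y$, and let $\langle q_\xi : \xi \in I \rangle$ be an uncountable uniform subsequence. The set of nodes which are below $\vec z_\xi$ for uncountably many $\xi \in I$ meets every level of $R_{\vec c}$. So it includes a pair $\{ \vec u,\vec v \} \in \K(\vec c,g)$. By Lemma \ref{bmr}(2), there are $\xi, \eta \in I$ with orthogonal tails such that $\vec u \le \vec z_\xi$ and $\vec v \le \vec z_\eta$. Then $q_\xi \cup q_\eta$ is a condition which forces that $\dot Y$ includes a pair in $\K(\vec c,g)$.
\end{proof}

\begin{thm}
Let $R$ be a free Suslin tree with rational successors. Then its lexicographical order is a weakly entangled Suslin line, and it remains one in the extensions constructed from $R$ in Theorem \ref{main}, Theorem \ref{classify}, and Corollary \ref{finiteonly}. In particular, it is consistent that there is a weakly entangled Suslin line but no $2$-entangled Suslin tree.
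\end{thm}

\begin{proof}
By Lemma \ref{lines}, the families $\K(\vec c,g)$ for tuples $\vec c$ of length at least $2$ are unavoidable in $V$. Each of the extensions is obtained by an iteration as in Theorem \ref{iteration}, so these families remain unavoidable by Lemmas \ref{linesucc} and \ref{limit}. Since $R$ remains Suslin, $L$ is a Suslin line, and it is weakly entangled by Lemma \ref{lines}.
\end{proof}

In particular, $\diamondsuit$ implies the existence of a weakly entangled Suslin line. Carroy, Levine, and Notaro \cite{CLN} previously constructed a $2$-entangled Suslin line from $\diamondsuit$.

We remark that \textsf{CH} fails in the extensions constructed here, and that the proof of Proposition \ref{successor} depends on the finiteness of the conditions. We do not know whether the existence of a Suslin tree together with \textsf{CH} implies the existence of a free Suslin tree.

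\end{document}
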